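# A Simpler Proof That Deciding Nonemptiness of the Core Is NP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Agents who cooperate need an agreement that no subgroup wants to abandon. The core is the set of such agreements, and it may be empty. Conitzer and Sandholm described games by listing some coalitions and deriving the rest by superadditivity. Their main theorem is that nonemptiness of the core is then $\mathcal{NP}$-complete, whether or not utility is transferable. Their proof uses two different constructions, each with its own auxiliary players.

In this paper we prove both cases from one list of coalitions, with no auxiliary players. The players are the elements of an exact cover instance. Besides the given triples and the obligatory singletons, we list only the coalitions that leave out one player. An exact cover gives a stable outcome that pays everyone 1. If there is no exact cover, every outcome is blocked by one of the added coalitions. As a supplement, we also remove the auxiliary players from the hardness proof for hybrid games.

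## 1 Introduction

Before self-interested agents negotiate over the gains from cooperation, it is useful to know whether any stable agreement exists. Conitzer and Sandholm showed that this question is $\mathcal{NP}$-complete for a natural representation of superadditive games, both without and with transferable utility [Conitzer and Sandholm, 2003, Theorems 1 and 2]. A journal version appeared later [Conitzer and Sandholm, 2006]. We give a simpler proof of that result, starting from the same $\mathcal{NP}$-complete problem.

The usual method attaches a small game with an empty core to a covering instance, and connects the two so that a cover removes the instability. We let the elements of the instance supply the instability themselves. A coalition of all players but one is of no help in covering everybody, because it strands the remaining player. Such coalitions can therefore be added freely, and they turn out to block every outcome that does not come from an exact cover.

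Section 2 defines the core. Section 3 describes the representation and discusses earlier proofs. Section 4 proves the main theorem. Section 5, on which the main theorem does not depend, treats hybrid games.

## 2 Definitions for cooperative games

Let $A$ be a finite set of players. A *coalition* is a nonempty subset of $A$. We write $u(B)=\sum_{b\in B}u_b$, and $A_{-s}=A\setminus\{s\}$.

**Definition 1** *A* game in characteristic form *assigns to each coalition $B$ a set $V(B)\subseteq\mathbb{R}^B$ of utility vectors that it can achieve. It has* transferable utility *if there are numbers $v(B)$ such that $V(B)=\{x: x(B)\le v(B)\}$. It is* superadditive *if $V(B)\times V(C)\subseteq V(B\cup C)$ for all disjoint coalitions $B$ and $C$.*

**Definition 2** *An* outcome *is a vector $u\in V(A)$. A coalition $B$* blocks *$u$ if some $x\in V(B)$ has $x_b>u_b$ for every $b\in B$. With transferable utility, this means $u(B)<v(B)$. The* core *is the set of unblocked outcomes.*

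## 3 Representing games by lists of coalitions

The simplest earlier proofs that we know all reduce from exact cover by triples. Without transferable utility, Conitzer and Sandholm add a three-player game with an empty core, a fourth player who can pair with any element, and a coalition that satisfies all four. With transferable utility, they instead add two players and three coalitions.

Ballester proved the corresponding theorem for hedonic games given by lists of acceptable coalitions [Ballester, 2004], and Woeginger's survey gives a short proof of it [Woeginger, 2013, Section 3]. That proof puts every element into its own copy of the three-player game. Reading preference ranks as utilities, it also settles the case without transferable utility here. Other reductions for hedonic games attach larger unstable games in a similar way [Aziz *et al.*, 2010; Peters and Elkind, 2015].

We use the representation of Conitzer and Sandholm. All numbers in the input are rational.

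**Definition 3** *Without transferable utility, the input is $A$ and a list $W$ of entries $(B,w)$, where $B$ is a coalition and $w\in\mathbb{Q}^B$. A coalition may have several entries, and $(\{a\},0)$ is listed for every player $a$. The vectors in $V(C)$ are those obtained by partitioning $C$ into listed coalitions and using a listed vector on each part.*

**Definition 4** *With transferable utility, the entries are pairs $(B,w_B)$ with $w_B\in\mathbb{Q}$. Every singleton is listed, by default with value 0. The value $v(C)$ is the largest total listed value of a partition of $C$ into listed coalitions.*

Every such game is superadditive, since partitions of disjoint coalitions combine into a partition of their union.

Say that an *entry* for $B$ blocks $u$ if $w_b>u_b$ for all $b\in B$ or, with transferable utility, if $w_B>u(B)$. The following observation is Lemmas 1 and 2 of [Conitzer and Sandholm, 2003]. We include its proof.

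**Lemma 1** *An outcome is in the core if and only if no entry of $W$ blocks it.*

**Proof**: If an entry blocks, so does its coalition. Conversely, let $C$ block $u$. Without transferable utility, the blocking vector is assembled from entries, and each of them blocks. With transferable utility, some partition of $C$ into listed coalitions $B_i$ has $\sum_i w_{B_i}>\sum_i u(B_i)$, so one of these entries blocks. ∎

## 4 Leaving out one player makes the problem hard

**Definition 5 (CORE-NONEMPTY)** *Given a game as in Definition 3 or 4, decide whether its core contains an outcome.*

**Definition 6 (EXACT-COVER-BY-3-SETS)** *Given a set of $n=3m\ge 3$ elements and a family of three-element subsets, called* triples, *decide whether some of the triples partition the set.*

We use two standard facts. EXACT-COVER-BY-3-SETS is $\mathcal{NP}$-complete [Garey and Johnson, 1979], and feasibility of a system of rational linear inequalities is decidable in polynomial time [Khachiyan, 1979].

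Given an exact cover instance, take its elements as the players and name them by the integers modulo $n$. In both proofs below, the listed coalitions are **the singletons, the given triples, and $A_{-s}$ for each player $s$**.

A partition of $A$ that uses $A_{-s}$ must be $\{A_{-s},\{s\}\}$, and one that uses only triples is an exact cover. Hence:

> $(*)$ If there is no exact cover, every partition of $A$ into listed coalitions has a singleton part.

**Theorem 1** *Without transferable utility, CORE-NONEMPTY is $\mathcal{NP}$-complete.*

**Proof**: For membership in $\mathcal{NP}$, guess the entries that make up an outcome and apply Lemma 1.

For hardness, let a singleton pay 0, let a triple pay each member 1, and let $A_{-s}$ pay $j$ to player $s+j$, for $1\le j\le n-1$. This list can be written in polynomial time.

If there is an exact cover, paying everyone 1 is an outcome. Every entry offers one of its members at most 1, so this outcome is in the core.

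If there is no exact cover, let $u$ be any outcome. By $(*)$, its partition has a part $\{t\}$, and $u_t=0$. The rest of the partition is either $A_{-t}$, which pays $j$ to $t+j$, or consists of triples and singletons, which pay at most 1. Either way,
$$u_{t+j}\le j\qquad(0\le j\le n-1).$$
The coalition $A_{-(t-1)}$ consists of the players $t+j$ with $0\le j\le n-2$, and it pays $j+1$ to $t+j$. It therefore blocks $u$. ∎

With transferable utility, the same coalitions work when we value them by their size.

**Theorem 2** *With transferable utility, CORE-NONEMPTY is $\mathcal{NP}$-complete.*

**Proof**: For membership in $\mathcal{NP}$, guess a partition of $A$ into listed coalitions, with total listed value $K$, and test feasibility of
$$u(A)\le K,\qquad u(B)\ge w_B\quad\text{for all }(B,w_B)\in W.$$
Since $K\le v(A)$, any solution is an outcome, and it is in the core by Lemma 1. Conversely, any core outcome is a solution when the guess attains $K=v(A)$.

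For hardness, give the singletons value 0 and every other listed coalition $B$ value $|B|$. This takes polynomial time, and it makes $v(C)\le|C|$ for every coalition $C$.

If there is an exact cover, then $v(A)=n$. Paying everyone 1 is then an outcome, and no coalition blocks it.

If there is no exact cover, then $v(A)<n$ by $(*)$. A core outcome would satisfy $u(A_{-s})\ge n-1$ for every $s$. These $n$ inequalities add up to $(n-1)\,u(A)\ge n(n-1)$. This gives $u(A)\ge n>v(A)$, which is impossible. ∎

This completes the proof of the main theorem. All utilities and values in the reductions are integers between 0 and $n$, so both problems remain hard when numbers are written in unary.

The table shows what each reduction adds to the exact cover instance, apart from singletons.

| Proof | Utility | Added players | Added coalitions |
|---|---|---|---|
| Conitzer and Sandholm, Theorem 1 | nontransferable | 4 | $n+4$, of three kinds |
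| Conitzer and Sandholm, Theorem 2 | transferable | 2 | 3, of two kinds |
| Ballester's theorem, as proved by Woeginger | nontransferable | $2n$ | $3n$, a triangle per element |
| Theorems 1 and 2 above | both | 0 | $n$, of one kind |

In our proof there is no auxiliary game to analyze and no connection to it to verify. The two cases share their players, their coalitions, their stable outcome, and the one combinatorial fact $(*)$.

The ingredients are classical. The payments in Theorem 1 are Condorcet's cycle on $n$ voters, the standard example in which requiring $n-1$ votes does not ensure a stable alternative (see [Nakamura, 1979]). For $n=3$ they give the three-player game of the earlier proofs. The summation in Theorem 2 is an instance of the easy direction of the balancedness criterion [Bondareva, 1963; Shapley, 1967]. Our contribution is to place these coalitions directly on the elements to be covered, a reduction we have not seen elsewhere.

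## 5 Hybrid games need no auxiliary players either

If $V(A)$ or $v(A)$ is supplied with the input, the two membership proofs need no guess: we test each supplied outcome, or we set $K=v(A)$. These are the polynomial-time algorithms of Conitzer and Sandholm. They also showed that hardness returns in the following model.

**Definition 7** *A* hybrid game *is given by a list $W$ as in Definition 3 and a number $v(A)$. Coalitions $C\ne A$ have the sets $V(C)$ of Definition 3, while $V(A)=\{u:u(A)\le v(A)\}$. For superadditivity, every vector on $A$ assembled from entries of $W$ must have total at most $v(A)$.*

By the proof of Lemma 1, the core consists of the vectors with $u(A)=v(A)$ that no entry blocks.

**Definition 8 (NODE-COVER)** *Given a graph and an integer $k\ge0$, decide whether some set of at most $k$ vertices meets every edge.*

This problem is $\mathcal{NP}$-complete [Garey and Johnson, 1979]. The proof below adapts that of [Conitzer and Sandholm, 2003, Theorem 5]. The edge entries and the device of unequal splits are theirs. We apply the device to the vertices themselves, where they apply it to three extra players.

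**Theorem 3** *For hybrid games, deciding whether the core is nonempty is $\mathcal{NP}$-complete.*

**Proof**: For membership in $\mathcal{NP}$, guess for each entry a member who is promised at least what that entry offers him. Pay each player his largest promise, and accept if the total is at most $v(A)$. Handing the remainder to anyone gives a core outcome. Conversely, every core outcome supplies a successful guess.

For hardness, add isolated vertices to a NODE-COVER instance until the number $n$ of vertices is odd and exceeds $k+1$. The players are the vertices. List the vectors $(n+1,n-1)$ and $(n-1,n+1)$ for every pair, the vector $(n,n)$ for every edge, and 0 for every singleton. Put $v(A)=n(n-1)+k$. A partition contains at most $(n-1)/2$ pairs, each paying $2n$ in total, so the game is superadditive.

If there is a node cover, enlarge it to size exactly $k$. Pay its members $n$ and everyone else $n-1$. The total is $v(A)$. No singleton or unequal split blocks, because everyone has at least $n-1$. No edge entry blocks, because one endpoint already has $n$.

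Conversely, let $u$ be in the core. The singletons force $u\ge0$. If some player had less than $n-1$, the unequal splits would force every other player to have at least $n+1$, giving $u(A)\ge n^2-1>v(A)$. So everyone has at least $n-1$, and hence at most $k$ players have $n$ or more. These players meet every edge, since no edge entry blocks. ∎

## 6 Conclusions and future research

Adding the coalitions of all players but one turns exact cover into nonemptiness of the core, with or without transferable utility. This proves the main theorem of Conitzer and Sandholm in full, with no auxiliary players.

The added coalitions are large, and their total size is quadratic in $n$. The theorem places no restriction on coalition size, but the earlier reductions without transferable utility do have the extra feature of bounded coalitions and utilities. It would be interesting to know whether an equally short reduction can keep that feature while adding no players.

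## References

[Aziz *et al.*, 2010] Haris Aziz, Felix Brandt, and Hans Georg Seedig. Stable partitions in additively separable hedonic games. arXiv:1008.0074, 2010.

[Ballester, 2004] Coralio Ballester. NP-completeness in hedonic games. *Games and Economic Behavior*, 49:1–30, 2004.

[Bondareva, 1963] Olga N. Bondareva. Some applications of linear programming methods to the theory of cooperative games (in Russian). *Problemy Kibernetiki*, 10:119–139, 1963.

[Conitzer and Sandholm, 2003] Vincent Conitzer and Tuomas Sandholm. Complexity of determining nonemptiness of the core. arXiv:cs/0307016, 2003.

[Conitzer and Sandholm, 2006] Vincent Conitzer and Tuomas Sandholm. Complexity of constructing solutions in the core based on synergies among coalitions. *Artificial Intelligence*, 170:607–619, 2006.

[Garey and Johnson, 1979] Michael R. Garey and David S. Johnson. *Computers and Intractability*. W. H. Freeman, 1979.

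[Khachiyan, 1979] Leonid G. Khachiyan. A polynomial algorithm in linear programming. *Soviet Mathematics Doklady*, 20:191–194, 1979.

[Nakamura, 1979] Kenjiro Nakamura. The vetoers in a simple game with ordinal preferences. *International Journal of Game Theory*, 8:55–61, 1979.

[Peters and Elkind, 2015] Dominik Peters and Edith Elkind. Simple causes of complexity in hedonic games. IJCAI, 2015. arXiv:1507.03474.

[Shapley, 1967] Lloyd S. Shapley. On balanced sets and cores. *Naval Research Logistics Quarterly*, 14:453–460, 1967.

[Woeginger, 2013] Gerhard J. Woeginger. Core stability in hedonic coalition formation. SOFSEM, 2013. arXiv:1212.2236.
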